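\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Kc}{K_C}
\newcommand{\Oc}{\mathcal{O}_C}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Coker}{\mathrm{Coker}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tD}{\widetilde{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
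\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Theta divisors of principal bundles and generic injectivity of the theta map for all semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a semisimple group, $V$ an irreducible representation of dimension $r\ge 2$, and $C$ a Petri general curve of genus $g\ge (r+3)^2+4$. We show that the vector bundle associated to a general topologically trivial $G$-bundle is the only vector bundle with its theta divisor. For a general curve of larger genus, the same holds in every topological type. It follows that the theta map defined by any faithful representation is generically injective in large genus, up to outer automorphisms of $G$. In particular, it is birational onto its image for $G_2$, $F_4$ and $E_8$. The main step is a theorem of Gieseker--Petri type for associated bundles.
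\end{abstract}

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$, and let $\Theta$ be the Riemann theta divisor in $J:=\Pic^{g-1}(C)$. A line bundle of degree zero is determined by the translate of $\Theta$ which it defines. For a vector bundle $E$ of rank $r$ and degree zero, the analogue of this translate is the locus
\[ \{L\in J : h^0(C,E\otimes L)\ge 1\}. \]
Unless it fills $J$, it supports a determinantal divisor $\Theta_E$, which lies in $|r\Theta|$ if $\det E$ is trivial. One obtains the \textsl{theta map} $\SU_C(r)\dashrightarrow |r\Theta|$ on the moduli space of semistable bundles with trivial determinant.

Beauville \cite[\S 6]{B06} asked whether a general bundle on a nonhyperelliptic curve is again determined by its divisor. Brivio and Verra \cite{BV} proved this for general curves whose genus is exponentially large in $r$. Hitching and Hoff \cite{HH} treated Petri general curves of genus $g\ge (2r+2)(2r+1)$, by recovering the bundle from a tangent cone to $\Theta_E$. Here $C$ is \textsl{Petri general} if the multiplication map
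\[ \mu_L\colon H^0(C,L)\otimes H^0(C,\Kc\otimes L^{-1})\to H^0(C,\Kc) \]
is injective for every line bundle $L$. A general curve has this property \cite{Gie}.

In this article we answer the same question, in large genus, for every semisimple structure group and every representation. Let $G$ be a connected semisimple group, and write $M_G^\tau$ for the moduli space of semistable $G$-bundles of topological type $\tau\in\pi_1(G)$. A representation $V$ associates to each $G$-bundle $P$ a vector bundle $V_P$ with trivial determinant. We study the theta map
\[ \cD_V\colon M_G^\tau\dashrightarrow |(\dim V)\Theta|,\qquad P\mapsto\Theta_{V_P}. \]
For the standard representation of $\mathrm{SO}_r$, Beauville \cite{B06b} identified $\cD_V$ with the map given by the determinant line bundle. Results on general vector bundles give no information about $\cD_V$: if $\dim V=r$, the bundles $V_P$ depend on at most $(g-1)\dim G$ parameters, while $\SU_C(r)$ has dimension $(g-1)(r^2-1)$.

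For an integer $r\ge 2$, we consider the following hypotheses:
\begin{enumerate}
\item[(A)] $\tau=0$, and $C$ is Petri general of genus $g\ge (r+3)^2+4$;
\item[(B)] $\tau$ is arbitrary, and $C$ is general of genus $g\ge (r^2+3)^2+4$.
\end{enumerate}
Note that $\tau=0$ is automatic when $G$ is simply connected. Our main result is:

\begin{theorem}\label{main}
Let $V$ be an irreducible representation of $G$ of dimension $r\ge 2$, and assume \textup{(A)} or \textup{(B)}. For general $P\in M_G^\tau$, the divisor $\Theta_{V_P}$ exists and is integral and normal. Every vector bundle $E'$ of degree zero with $\Theta_{E'}=\Theta_{V_P}$ is isomorphic to $V_P$.
\end{theorem}

The bundle $E'$ is not assumed to be general, or to come from a $G$-bundle. As a consequence, we determine the general fibre of every theta map of a faithful representation.

\begin{theorem}\label{geninj}
Let $V$ be a faithful representation of $G$ whose irreducible summands have dimension at most $r$, and assume \textup{(A)} or \textup{(B)}. Let $\Gamma\subseteq\mathrm{Out}(G)$ be the finite group fixing both $\tau$ and the isomorphism class of $V$. Then $\cD_V$ induces a birational map from $M_G^\tau/\Gamma$ onto its image.
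\end{theorem}

Thus $\cD_V$ is itself birational onto its image for every nontrivial representation of $G_2$, $F_4$ or $E_8$, and for the $27$- and $56$-dimensional representations of the simply connected groups $E_6$ and $E_7$. For $G_2$ and $\dim V=7$, for instance, this holds on every Petri general curve of genus at least $104$. Since $(r+3)^2+4\le (2r+2)(2r+1)$, hypothesis (A) covers all the curves considered in \cite{HH}. Our genus bounds do depend on $V$, and we do not know whether this is necessary.

The article is organised as follows. In \S\ref{sing} we study the Petri trace map of the bundles $V_P\otimes L$. For a general vector bundle on a general curve, this map is injective by a theorem of Teixidor i Bigas \cite{TiB}; see also \cite{HHN}. For associated bundles we prove that, in large genus, it has no tensor of small rank in its kernel for $L$ outside a set of large codimension (Theorem \ref{petri}). We deform a split bundle to first order, and work along a Brill--Noether locus of line bundles with many sections. There the local equation of the theta divisor becomes the determinant of the linear pencil $\fg+\C\subseteq\End V$ evaluated on large matrices, where $\fg=\mathrm{Lie}(G)$. That an irreducible pencil behaves well on sufficiently large matrices is an idea found in the work of Helton, Klep and Vol\v{c}i\v{c} \cite{HKV}. The effective estimate which we need comes from the Borel fixed point theorem (Lemma \ref{Lie}). We also show that the tangent cone construction of \cite{HH} applies to $V_P$ (Corollary \ref{cone}).

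A tangent cone only allows one to compare bundles which have many sections at the point in question. In \S\ref{recon} we therefore use the class group of the whole divisor, which we compute by Lefschetz theorems in the setting of Fulton and Lazarsfeld \cite{FL}. The passage from determinantal representations to sheaves of rank one is classical \cite{B00}. For the generic determinant, a uniqueness proof by divisor classes is given by Faenzi and Marchesi \cite{FM}. In \S\ref{inj} we deduce Theorems \ref{main} and \ref{geninj}.

All varieties are defined over $\C$. By convention, the empty set has infinite codimension.

\section{Singularities of theta divisors of associated bundles}\label{sing}

\subsection{Degenerate spaces of sections}

Let $E$ be a vector bundle of rank $r$ and degree zero. Let $\cP$ be the Poincar\'e bundle on $C\times J$, normalised at a point of $C$, and let $\pi\colon C\times J\to J$ be the projection. Choose a reduced divisor $Z$ on $C$ of large degree $k$. Restriction to $Z$ gives a map
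\begin{equation}\label{complex}
\varphi\colon K^0:=\pi_*\big(E(Z)\otimes\cP\big)\longrightarrow K^1:=\pi_*\big(E(Z)|_Z\otimes\cP\big)
\end{equation}
of bundles of rank $rk$. Its kernel and cokernel at $L$ are $H^0(C,E\otimes L)$ and $H^1(C,E\otimes L)$. If $\det\varphi\neq 0$, then $\Theta_E$ is its divisor. More generally, the minors of $\varphi$ define the twisted Brill--Noether loci
\[ B^j(E):=\{L\in J : h^0(C,E\otimes L)\ge j\}. \]

Suppose $h^0(C,E\otimes L)=j$. Near $L$, after splitting off an isomorphism, $\varphi$ is a $j\times j$ matrix vanishing at $L$. Its linear part is given by the \textsl{Petri trace map}
\[ \bar\mu\colon H^0(C,E\otimes L)\otimes H^0(C,\Kc\otimes E^*\otimes L^{-1})\to H^0(C,\Kc),\qquad f\otimes h\mapsto\langle h,f\rangle . \]
In particular,
\begin{equation}\label{tangent}
\mathrm{codim}\,T_LB^j(E)=\mathrm{rank}\,\bar\mu .
\end{equation}
See \cite[Chapter IV]{ACGH} and \cite[\S 2]{HH} for these facts. Following \cite{HH}, we call $E\otimes L$ \textsl{Petri trace injective} when $\bar\mu$ is injective.

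\begin{definition}
A subspace $\Pi\subseteq H^0(C,E\otimes L)$ is \textsl{degenerate} if the restriction of $\bar\mu$ to $\Pi\otimes H^0(C,\Kc\otimes E^*\otimes L^{-1})$ is not injective. We write $\Sigma^n(E)$ for the set of $L\in J$ such that $H^0(C,E\otimes L)$ has a degenerate subspace of dimension at most $n$.
\end{definition}

\begin{remark}\label{closed}
Let $\{E_t : t\in\Delta\}$ be a family of bundles, and fix $j\ge 1$. The triples $(t,L,\Pi)$ with $\Pi\subseteq H^0(C,E_t\otimes L)$ of dimension $j$ form a closed subset $\cG^j$ of a Grassmann bundle over $\Delta\times J$. Degeneracy is a closed condition on $\cG^j$, because the lines in the kernel of the restricted map $\bar\mu$ form a closed subset of a projective bundle over $\cG^j$. Hence $\Sigma^n(E_t)$ is closed, and its dimension is upper semicontinuous in $t$. The condition that $\Pi$ does not generate $E_t\otimes L$ is also closed.
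\end{remark}

We will use the following description of limits of sections.

\begin{lemma}\label{limit}
Suppose that $\Delta$ is a smooth curve, and let $x\in H^1(C,\End E_0)$ be the Kodaira--Spencer class of the family at a point $0\in\Delta$. Let $Y\subseteq J$ be a closed subset on which $h^0(C,E_0\otimes L)$ is constant. If $(0,L,\Pi)$ lies in the closure of the part of $\cG^j$ over $(\Delta\setminus\{0\})\times Y$, then $x\cup\Pi=0$ in $H^1(C,E_0\otimes L)$.
\end{lemma}

\begin{proof}
Give $Y$ the reduced structure, and let $t$ be a local parameter at $0$. Near $(0,L)$, the cohomology of the family over $\Delta\times Y$ is computed by a square matrix of size $h^0(C,E_0\otimes L)$. By hypothesis, this matrix vanishes along $\{0\}\times Y$, so it has the form $t\psi$. Here $\psi(0,L)$ is its derivative along $\Delta\times\{L\}$, which up to sign is the cup product with $x$. For $t\ne0$, the kernels of $t\psi$ and $\psi$ agree. Thus $\psi$ annihilates every limit of subspaces of these kernels.
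\end{proof}

\subsection{Almost invariant subspaces of a representation}

Until the end of \S\ref{sing}, we fix an irreducible representation $V$ of $G$ of dimension $r\ge2$. We need to know in how many ways a subspace of $V^{\oplus j}$ can be close to invariant.

\begin{lemma}\label{Lie}
Let $j,u,e\ge 1$. The variety $F$ of flags $U\subset U^+\subseteq V^{\oplus j}$ such that
\[ \dim U=u,\qquad \dim U^+=u+e,\qquad \fg\cdot U\subseteq U^+ \]
has dimension at most $e(jr-e)+\lfloor j^2/4\rfloor$.
\end{lemma}

\begin{proof}
Fix a maximal compact subgroup $G_c\subset G$, a maximal torus of $G_c$ with complexification $T$, and a Borel subgroup containing $T$. Write $\mathfrak t\subset\mathfrak b$ for the Lie algebras of $T$ and of the Borel subgroup, and $\lambda$ for the highest weight of $V$. Choose a $G_c$-invariant Hermitian form on $V^{\oplus j}$. The images of $\fg$ and $\mathfrak t$ in $\End(V^{\oplus j})$ are closed under taking adjoints.

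Each component of $F$ is projective and $G$-invariant, so it contains a Borel fixed point. It therefore suffices to bound the Zariski tangent space to $F$ at such a point $(U,U^+)$. Take the orthogonal decompositions
\[ U^+=U\oplus M,\qquad V^{\oplus j}=U^+\oplus Q. \]
All the summands are $T$-invariant. The tangent space to the flag variety is
\[ \Hom(U,M)\oplus\Hom(M,Q)\oplus\Hom(U,Q). \]
The first two summands have total dimension $ue+e(jr-u-e)=e(jr-e)$. We must show that the vectors $\xi\in\Hom(U,Q)$ tangent to $F$ form a space of dimension at most $j^2/4$.

Write $\pi_U$ and $\pi_Q$ for the orthogonal projections, and put $a_U:=\pi_U\circ a|_U$ for $a\in\fg$. The first order deformation of the flag defined by $\xi$ consists of the graphs of $\epsilon\xi$ and of $\epsilon\xi\pi_U|_{U^+}$. It lies in $F$ only if
\begin{equation}\label{linearised}
\pi_Q\big(a\,\xi(v)\big)=\xi(a_Uv)\qquad\text{for all }a\in\fg,\ v\in U.
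\end{equation}
Taking $a\in\mathfrak t$, we see that $\xi$ preserves weights. In particular it restricts to a map $U_\lambda\to Q_\lambda$. Since $\dim U_\lambda+\dim Q_\lambda\le j$, the space of such maps has dimension at most $j^2/4$.

Suppose that $\xi(U_\lambda)=0$. We claim that $\xi=0$. By (\ref{linearised}), $\Ker\xi$ is invariant under all the operators $a_U$. This set of operators is closed under adjoints, so the orthogonal complement $U'$ of $\Ker\xi$ in $U$ is also invariant under them. For $a\in\mathfrak b$ we have $a_U=a|_U$, so $U'$ is a $\mathfrak b$-submodule of $V^{\oplus j}$. If it were nonzero, it would contain a highest weight vector, which necessarily has weight $\lambda$. But $U'$ is orthogonal to $U_\lambda$. Hence $U'=0$.
\end{proof}

\subsection{A Petri theorem for associated bundles}

Put $N:=0$ if $\tau=0$, and $N:=r-1$ otherwise. We assume that $C$ is Petri general if $\tau=0$, and general otherwise. Our aim is to prove:

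\begin{theorem}\label{petri}
Let $n,c\ge1$ and $m:=(N+1)nr+c-1$. If $g\ge m^2+c$, then for general $P\in M_G^\tau$ the set $\Sigma^n(V_P)$ has codimension greater than $c$ in $J$.
\end{theorem}

The first step is to find a subvariety of $J$ on which codimension can be tested, and on which all line bundles have $m$ sections.

\begin{lemma}\label{test}
Under the hypotheses of Theorem \ref{petri}, there are a closed subset $Y\subset J$ of dimension $c$ and a point $p\in C$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $Y$ meets every closed subvariety of $J$ of codimension at most $c$.
\item[\textup{(2)}] Every $L\in Y$ satisfies
\[ h^0(C,L)=h^0(C,L(Np))=h^0(C,\Kc\otimes L^{-1}(Np))=m. \]
\item[\textup{(3)}] If $m\ge c+2$, then every $L\in Y$ is globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the cohomology class of $\Theta$. As $C$ is Petri general, $W:=W^{m-1}_{g-1}$ has pure dimension $g-m^2\ge c$, and its class is a positive multiple of $\theta^{m^2}$ \cite[Chapters V and VII]{ACGH}. Let $Y$ be the intersection of $W$ with $g-m^2-c$ general members of $|3\Theta|$. It supports a cycle whose class is a positive multiple of $\theta^{g-c}$. Since $\theta$ is ample, (1) follows.

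It remains to check that (2) and (3) fail only in codimension greater than $c$ in $W$, for then $Y$ avoids these loci. Note that $m-N>c$. The locus $W^m_{g-1}$, where $h^0(C,L)>m$, has codimension at least $2m+1$ in $W$. This proves (2) when $N=0$.

If $N>0$, take $(C,p)$ to be a general pointed curve. Suppose that $h^0(C,L)=m$ and $h^0(C,L(Np))>m$. By Riemann--Roch, at least $m-N+1$ independent sections of $\Kc\otimes L^{-1}$ vanish to order at least $N$ at $p$. So $|\Kc\otimes L^{-1}|$ has ramification weight at least $m-N+1$ at $p$. On a general pointed curve, the linear series with ramification weight $w$ at the marked point form a family of dimension at most $\rho-w$, where $\rho$ is the Brill--Noether number \cite[Theorem 4.5]{EH}. Hence these $L$ have codimension at least $m-N+1$ in $W$. Exchanging $L$ and $\Kc\otimes L^{-1}$ gives the remaining equality in (2).

Finally, the bundles in $W$ with a base point lie in $W^{m-1}_{g-2}+C$. This has codimension at least $m-1$ in $W$, which gives (3).
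\end{proof}

Next we choose the bundle to be deformed. If $\tau=0$, let $\nu$ be the trivial cocharacter. Otherwise, represent $\tau$ by a minuscule cocharacter $\nu$, so that $\langle\alpha,\nu\rangle\in\{0,\pm1\}$ for every root $\alpha$. Let $P_0$ be the $G$-bundle of type $\tau$ induced from $\Oc(p)$ by $\nu$. Then
\[ E_0:=V_{P_0}=\bigoplus_i V_i\otimes\Oc(ip), \]
where the $V_i$ are the weight spaces of $\nu$. Any two weights of $V$ are joined by a chain of weights whose successive differences are roots. So the integers $i$ which occur form an interval with at most $r$ elements. This interval contains $0$, as $\det V$ is trivial. Thus $|i|\le N$.

By Lemma \ref{test}(2) and Riemann--Roch, for $L\in Y$ and $|i|\le N$ we have $h^0(C,L(ip))=m+\min\{i,0\}$. Hence $h^0(C,E_0\otimes L)$ is constant on $Y$. Trivialising $P_0$ away from $p$, we also obtain inclusions
\begin{equation}\label{inclusions}
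\begin{gathered}
H^0(C,E_0\otimes L)\subseteq H^0(C,L)\otimes V,\\
H'\otimes V^*\subseteq H^0(C,\Kc\otimes E_0^*\otimes L^{-1})\subseteq H^0(C,\Kc\otimes L^{-1})\otimes V^*,
\end{gathered}
\end{equation}
where $H':=H^0(C,\Kc\otimes L^{-1}(-Np))$ has dimension $m-N$.

We will deform $P_0$ and at the same time twist by a line bundle. So let $\fa:=\fg\oplus\C$, with $\C$ acting on $V$ by scalars, and let $\fa_0:=\mathrm{ad}(P_0)\oplus\Oc$.

For $L\in Y$, a basis $f=(f_1,\ldots,f_j)$ of a subspace $\Pi\subseteq H^0(C,E_0\otimes L)$ is an element of $H^0(C,L)\otimes V^{\oplus j}$. Its \textsl{support} is the smallest subspace $U\subseteq V^{\oplus j}$ such that $f\in H^0(C,L)\otimes U$.

\begin{lemma}\label{support}
Let $L$, $\Pi$, $f$ and $U$ be as above.
\begin{enumerate}
\item[\textup{(1)}] If $\Pi$ is degenerate, then $U\ne V^{\oplus j}$.
\item[\textup{(2)}] If $U\ne V^{\oplus j}$, then $\fa\cdot U$ strictly contains $U$.
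\item[\textup{(3)}] The equation $x\cup\Pi=0$ imposes at least $(m-N)\dim(\fa\cdot U)$ independent linear conditions on $x\in H^1(C,\fa_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=(h_1,\ldots,h_j)\in H^0(C,\Kc\otimes L^{-1})\otimes(V^{\oplus j})^*$ and $a\in\fa$. The differential $\langle h,af\rangle:=\sum_i\langle h_i,af_i\rangle$ is obtained by contracting $h$ with $af$ and then applying $\mu_L$. Since $\mu_L$ is injective,
\begin{equation}\label{orth}
\langle h,af\rangle=0\quad\Longleftrightarrow\quad h\in H^0(C,\Kc\otimes L^{-1})\otimes(aU)^\perp .
\end{equation}
If $\Pi$ is degenerate, then by (\ref{inclusions}) there is such an $h\ne0$ with $\langle h,f\rangle=0$. Thus $U^\perp\ne0$, proving (1).

If $\fa\cdot U=U$, then $U=V\otimes A$ for a subspace $A\subseteq\C^j$, because $V$ is irreducible. As the $f_i$ are linearly independent, $A=\C^j$. This proves (2).

By Serre duality, the transpose of $x\mapsto x\cup f$ is the map
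\[ H^0(C,\Kc\otimes E_0^*\otimes L^{-1})^{\oplus j}\to H^0(C,\Kc\otimes\fa_0^*),\qquad h\mapsto\big(a\mapsto\langle h,af\rangle\big). \]
The vanishing of a section of $\Kc\otimes\fa_0^*$ can be tested on $C\setminus\{p\}$, against the constant sections $a\in\fa$. By (\ref{orth}), the restriction of the transpose to $H'\otimes(V^{\oplus j})^*$ therefore has kernel $H'\otimes(\fa\cdot U)^\perp$. This gives (3).
\end{proof}

\begin{proposition}\label{generalx}
A general $x\in H^1(C,\fa_0)$ has the following property: if $L\in Y$ and $\Pi\subseteq H^0(C,E_0\otimes L)$ is a subspace of dimension $j\le n$ with $x\cup\Pi=0$, then every basis of $\Pi$ has support $V^{\oplus j}$. In particular, $\Pi$ is not degenerate.
\end{proposition}

\begin{proof}
Fix $L\in Y$ and $1\le j\le n$. Consider the linearly independent $j$-tuples $f$ whose support $U$ is a proper subspace, with $\dim U=u$ and $\dim(\fa\cdot U)=u+e$. By Lemma \ref{support}(2) we have $e\ge1$. By Lemma \ref{Lie}, these tuples form a set of dimension at most
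\[ e(jr-e)+\lfloor j^2/4\rfloor+mu . \]
The group $\mathrm{GL}_j$ acts freely on this set and preserves the condition $x\cup f=0$. By Lemma \ref{support}(3), the classes $x$ which annihilate some such tuple thus have codimension at least
\begin{align*}
&(m-N)(u+e)-e(jr-e)-\lfloor j^2/4\rfloor-mu+j^2\\
&\qquad=e(m-jr+e)-N(u+e)+j^2-\lfloor j^2/4\rfloor\\
&\qquad\ge(m-nr+1)-Nnr+1\ =\ c+1 .
\end{align*}
There are finitely many possibilities for $(j,u,e)$, and $L$ varies in a set of dimension $c$. So a general $x$ avoids all these loci. The last assertion follows from Lemma \ref{support}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{petri}]
Take $x$ as in Proposition \ref{generalx}. The stack of $(G\times\C^*)$-bundles on $C$ is smooth. Hence $x$ is the Kodaira--Spencer class of a family $(P_t,M_t)$ over a smooth irreducible pointed curve $(\Delta,0)$, where $P_t$ deforms $P_0$ and $M_t$ deforms $\Oc$. Put $E_t:=V_{P_t}\otimes M_t$.

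Suppose that $\Sigma^n(E_t)$ meets $Y$ for general $t$. Then for some $j\le n$, the closed set of degenerate triples in $\cG^j$ lying over $\Delta\times Y$ has a component dominating $\Delta$. This component is proper over $\Delta$, so it contains a point $(0,L,\Pi)$. By Lemma \ref{limit} we have $x\cup\Pi=0$, contradicting the choice of $x$.

Thus $\Sigma^n(E_t)\cap Y$ is empty for general $t$. By Lemma \ref{test}(1), the set $\Sigma^n(E_t)$ has codimension greater than $c$. So does its translate $\Sigma^n(V_{P_t})$. The stack of $G$-bundles of type $\tau$ is irreducible, so the theorem follows from Remark \ref{closed}.
\end{proof}

\subsection{Points of high multiplicity and their tangent cones}

The results of this subsection are not needed for Theorems \ref{main} and \ref{geninj}. They show that $\Theta_{V_P}$ has the same kind of singular points as the theta divisor of a general vector bundle.

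\begin{corollary}\label{BN}
Assume the hypotheses of Theorem \ref{petri} with $c=n^2$, and let $P\in M^\tau_G$ be general. Then $B^n(V_P)$ is nonempty of pure codimension $n^2$. At a general point $L$ of any component, $V_P\otimes L$ is Petri trace injective with exactly $n$ independent sections. The tangent cone to $\Theta_{V_P}$ at $L$ is defined by the determinant of an $n\times n$ matrix of independent linear forms.
\end{corollary}

\begin{proof}
Since $g\ge n^2$, the locus $B^n(V_P)$ is nonempty: a determinantal locus of nonnegative expected dimension is nonempty if $(K^0)^*\otimes K^1$ is ample \cite{FL}, and we check this ampleness in \S\ref{classgroup}. Each component has codimension at most $n^2$, so its general point $L$ lies outside $\Sigma^n(V_P)$. If $h^0(C,V_P\otimes L)=j\ge n$, then $\bar\mu$ has rank at least $nj$. By (\ref{tangent}) we have $nj\le n^2$. So $j=n$, the map $\bar\mu$ is injective, and the codimension is $n^2$.
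\end{proof}

\begin{corollary}\label{cone}
Suppose $\tau=0$ and $C$ is Petri general of genus $g\ge(2r^2+3r)^2+(r+1)^2$. Let $P$ be general, and let $L$ be a general point of a component of $B^{r+1}(V_P)$. Then $V_P\otimes L$ and $\Kc\otimes V_P^*\otimes L^{-1}$ are globally generated.

Consequently, let $\Lambda$ be any square matrix of linear forms of size $r+1$ whose determinant defines the tangent cone to $\Theta_{V_P}$ at $L$. Then the restriction of $\Lambda$ to the canonical curve has image isomorphic to $\Kc^{-1}\otimes V_P\otimes L$ or to $V_P^*\otimes L^{-1}$.
\end{corollary}

\begin{proof}
Take $n=r+1$ and $c=n^2$, so that $m=2r^2+3r\ge c+2$. For $M\in Y$, the bundle $E_0\otimes M=V\otimes M$ is globally generated by Lemma \ref{test}(3). It is therefore generated by $n$ general sections. So the $n$-tuples which do not generate it form a set of dimension at most $mnr-1$. By Lemma \ref{support}(3), a tuple with support $V^{\oplus n}$ imposes $mnr$ conditions on $x$. Taking the action of $\mathrm{GL}_n$ into account, the classes $x$ which annihilate a nongenerating tuple of full support have codimension at least $n^2+1>\dim Y$.

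Together with Proposition \ref{generalx}, this shows that for general $x$ and all $M\in Y$, every $n$-dimensional space of sections annihilated by $x$ generates $E_0\otimes M$. Now repeat the proof of Theorem \ref{petri}, with the closed condition of not generating in place of degeneracy. We find that the $M\in J$ for which $V_P\otimes M$ has a nongenerating $n$-dimensional space of sections have codimension greater than $n^2$. By Corollary \ref{BN}, the bundle $V_P\otimes L$ is globally generated.

The involution $M\mapsto\Kc\otimes M^{-1}$ takes $B^n(V_P)$ onto $B^n(V_P^*)$, so the same argument for $V^*$ treats the second bundle. The conclusion about $\Lambda$ is the reconstruction theorem of \cite[\S 3]{HH}. Its hypotheses are that the bundle $V_P\otimes L$ of slope $g-1$ be Petri trace injective with $r+1$ sections, and that both it and its Serre dual be globally generated.
\end{proof}

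\section{Reconstruction of bundles from theta divisors}\label{recon}

In this section no structure group is involved. We prove the following criterion.

\begin{theorem}\label{criterion}
Let $C$ be a nonhyperelliptic curve of genus $g\ge5$. Let $E$ be a bundle of degree zero such that $\Sigma^1(E)$ has codimension at least $5$ in $J$. Then $\Theta_E$ exists and is integral and normal, and every bundle $E'$ of degree zero with $\Theta_{E'}=\Theta_E$ is isomorphic to $E$.
\end{theorem}

\subsection{The cokernel sheaf}

Let $E$ be any bundle of rank $r$ and degree zero which has a theta divisor. With $\varphi$ as in (\ref{complex}), put
\[ \cF_E:=\Coker\varphi=R^1\pi_*(E\otimes\cP),\qquad \cF_E^\vee:=\Coker\varphi^t=\mathcal{E}xt^1(\cF_E,\cO_J). \]
Both are maximal Cohen--Macaulay sheaves on $\Theta_E$. In rational cohomology we have $\ch(K^1)=rk$ and $\ch(K^0)=rk-r\theta$, by Grothendieck--Riemann--Roch as in \cite[Chapter VIII.2]{ACGH}. Hence
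\begin{equation}\label{chern}
\ch(\cF_E)=\ch(\cF_E^\vee)=r\theta ,
\end{equation}
with no terms of higher degree.

\begin{lemma}\label{Fourier}
Suppose $g\ge3$. Let $E$ and $E'$ be bundles of degree zero which have theta divisors, and let $\cA$ be a line bundle on $J$.
\begin{enumerate}
\item[\textup{(1)}] If $\cF_{E'}\cong\cF_E\otimes\cA$, then $E'\cong E$.
\item[\textup{(2)}] If $\cF_{E'}\cong\cF_E^\vee\otimes\cA$, then $C$ is hyperelliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases (\ref{chern}) gives $\theta\cdot c_1(\cA)=0$. By the hard Lefschetz theorem, $\cA$ belongs to $\widehat J:=\Pic^0(J)$. Choose an origin $L_0\in J$. Let $a\colon C\hookrightarrow\widehat J$ be the Abel--Jacobi embedding defined by $\cP$, and let $\Phi\colon D^b(\widehat J)\to D^b(J)$ be the Fourier--Mukai equivalence \cite{Muk}. Then
\[ \cF_E[-1]\cong\Phi\big(a_*(E\otimes L_0)\big), \]
and $\Phi$ turns translations of $\widehat J$ into tensor products by elements of $\Pic^0(J)$.

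In case (1), it follows that $a_*(E'\otimes L_0)$ is a translate of $a_*(E\otimes L_0)$. A translation preserving $a(C)$ preserves the sum of $g-1$ copies of $a(C)$. This divisor defines a principal polarisation, so the translation is trivial. Hence $E'\cong E$.

For any sheaf $\mathcal H$ on $J$, the support of $\Phi^{-1}(\mathcal H)$ is the set of $\alpha\in\widehat J$ such that $\mathcal H\otimes\alpha^{-1}$ has some nonzero cohomology. For $\cF_E$ this set is $a(C)$, so by Serre duality it is $-a(C)$ for $\cF_E^\vee$. In case (2), therefore, $a(C)$ is a translate of $-a(C)$. This means that there is a divisor class of degree $2$ with an effective member through every point of $C$.
\end{proof}

\subsection{The class group of the theta divisor}\label{classgroup}

For any $E$, the dual of the bundle $K^0$ in (\ref{complex}) is ample when $k$ is large. For line bundles this is \cite[Proposition VII.2.2]{ACGH}. The general case follows by filtering $E$ by line bundles, since an extension of ample bundles is ample. Moreover, $K^1$ is a sum of numerically trivial line bundles. In particular $(K^0)^*\otimes K^1$ is ample.

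From now on, let $C$ and $E$ satisfy the hypotheses of Theorem \ref{criterion}. We write $J^\circ:=J\setminus\Sigma^1(E)$. Let $\PP\to J$ be the bundle of lines in $K^0$, and let $\zeta$ be the class of the ample line bundle $\cO_\PP(1)$. The map $\varphi$ defines a section of the ample bundle $K^1\otimes\cO_\PP(1)$, whose zero scheme is
\[ \tD=\{(L,[f]) : 0\ne f\in H^0(C,E\otimes L)\}. \]

\begin{lemma}\label{normal}
Over $J^\circ$, the scheme $\tD$ is smooth of dimension $g-1$, and $B^j(E)$ has codimension at least $2j-1$ in $J$. The divisor $D:=\Theta_E$ exists and is integral and normal.
\end{lemma}

\begin{proof}
The section defining $\tD$ is transverse to the zero section at $(L,[f])$ if and only if $\cup f\colon H^1(C,\Oc)\to H^1(C,E\otimes L)$ is surjective. By Serre duality, this says that the line $\C f$ is not degenerate. This proves the first assertion. In particular, $\tD$ does not dominate $J$, so $D$ exists.

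Let $L\in J^\circ$ and $h^0(C,E\otimes L)=j\ge1$. The projectivised kernel of $\bar\mu$ is disjoint from the Segre variety $\PP^{j-1}\times\PP^{j-1}$. Hence $\bar\mu$ has rank at least $2j-1$, and the second assertion follows from (\ref{tangent}). Taking $j=1$, we see that $D$ is smooth along
\[ D^\circ:=\{L\in J^\circ : h^0(C,E\otimes L)=1\}. \]
The complement of $D^\circ$ in $D$ has codimension at least $2$. Thus the hypersurface $D$ is normal. Being ample, it is connected, and hence integral.
\end{proof}

The map $\tD\to D$ is an isomorphism over $D^\circ$. There, $\cF:=\cF_E$ is a line bundle, and the exact sequence
\[ 0\to\cO_\PP(-1)\to K^0\to K^1\to\cF\to0 \]
gives the following relations in $\Cl(D)=\Pic(D^\circ)$:
\begin{equation}\label{classes}
[\cF^\vee]=\zeta=[\cO_D(D)]-[\cF].
\end{equation}
The sheaves $\cF$ and $\cF^\vee$ are maximal Cohen--Macaulay of rank one on a normal variety. They are therefore reflexive, and determined by their classes.

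\begin{proposition}\label{Cl}
The group $\Cl(D)$ is generated by $[\cF]$ and the image of $\Pic(J)$. Moreover, $D\setminus D^\circ$ has codimension at least $4$ in $J$.
\end{proposition}

\begin{proof}
Let $X\subset J$ be the intersection of $g-4$ general members of $|3\Theta|$. It is a smooth fourfold contained in $J^\circ$, and $\Pic(X)=\Pic(J)$. Write $\PP_X$, $\tD_X$ and $D_X$ for the restrictions over $X$. By Lemma \ref{normal} and Bertini's theorem, $\tD_X$ is a smooth threefold. It is the zero locus, of the expected codimension, of a section of an ample bundle on $\PP_X$. By Sommese's Lefschetz theorem \cite[Theorem 7.1.1]{Laz}, the restriction $H^i(\PP_X,\mathbb Z)\to H^i(\tD_X,\mathbb Z)$ is an isomorphism for $i\le2$. The Hodge decomposition and the exponential sequence then give
\begin{equation}\label{Pic}
\Pic(\tD_X)=\Pic(\PP_X)=\Pic(J)\oplus\mathbb Z\zeta .
\end{equation}
Restricting to $D^\circ\cap X$, we see that $\Cl(D_X)$ is generated by $\Pic(J)$ and $\zeta$.

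By Ravindra and Srinivas \cite[Theorem 1]{RS}, the class group of a normal projective variety of dimension at least $4$ restricts isomorphically to that of a general member of an ample base point free linear system. Applying this $g-4$ times, we obtain $\Cl(D)\cong\Cl(D_X)$. With (\ref{classes}), this proves the first assertion.

Suppose that the second assertion fails. By Lemma \ref{normal}, the locus $B^2(E)$ then has a component of codimension $3$, at whose general point $h^0(C,E\otimes L)=2$. This component meets $X$ in a curve. Hence $\tD_X$ contains an irreducible surface $R$ which is generically a $\PP^1$-bundle over a curve in $X$. Let $\ell$ be a general fibre, so that $\zeta\cdot\ell=1$. Since $K^0$ and $K^1$ have the same rank, the adjunction formula shows that the canonical class of $\tD_X$ is pulled back from $X$. Adjunction for $\ell\subset R\subset\tD_X$ now gives $R\cdot\ell=-2$. By (\ref{Pic}), we have $[R]\in-2\zeta+\Pic(J)$.

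But $R$ is disjoint from $D^\circ$, so in $\Cl(D)$ the class $2\zeta$ comes from $\Pic(J)$. By (\ref{classes}), it follows that $\cF\cong\cF^\vee\otimes\cA$ for some $\cA\in\Pic(J)$. This contradicts Lemma \ref{Fourier}(2), as $C$ is not hyperelliptic.
\end{proof}

\subsection{Uniqueness of the determinantal representation}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Lemma \ref{normal}, only the last assertion remains. Suppose $\Theta_{E'}=D$, and put $\cF':=\cF_{E'}$. A matrix whose determinant defines $D$ has corank one at each smooth point of $D$. So $\cF'$ is a line bundle on $D^\circ$, and it is reflexive on $D$. By Proposition \ref{Cl},
\[ [\cF']=b[\cF]+[\cA]\qquad\text{for some }b\in\mathbb Z\text{ and }\cA\in\Pic(J). \]
We claim that $b=\pm1$.

Let $X'\subset J$ be the intersection of $g-3$ general members of $|3\Theta|$. By Proposition \ref{Cl}, the surface $S:=D\cap X'$ lies in $D^\circ$, and it is smooth. Write $i\colon S\hookrightarrow X'$ for the inclusion and $\sigma$ for the class of $S$ in $X'$. Put
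\[ w:=2c_1(\cF|_S)-i^*\sigma,\qquad w':=2c_1(\cF'|_S)-i^*\sigma . \]
The resolution (\ref{complex}) of $\cF$ remains exact on $X'$. So by (\ref{chern}) we have $\ch\big(i_*(\cF|_S)\big)=\sigma$. On the other hand, Grothendieck--Riemann--Roch gives
\[ \ch\big(i_*(\cF|_S)\big)=i_*\Big(1+\frac w2+\frac{w^2}8+\frac{i^*\sigma^2}{24}\Big). \]
The same applies to $\cF'$. Hence
\[ i_*w=i_*w'=0\qquad\text{and}\qquad w^2=(w')^2=-\tfrac13\sigma^3\ne0 . \]
Now $w'=bw+i^*\beta$ for some $\beta\in H^2(X',\mathbb Q)$. Applying $i_*$ gives $\sigma\cdot\beta=0$, so $\beta=0$ by the hard Lefschetz theorem on the threefold $X'$. Taking squares, we find $b^2=1$, as claimed.

If $b=-1$, then by (\ref{classes}) the sheaf $\cF'$ is a twist of $\cF^\vee$ by a line bundle on $J$. This is excluded by Lemma \ref{Fourier}(2). So $b=1$, and $E'\cong E$ by Lemma \ref{Fourier}(1).
\end{proof}

\section{Injectivity of the theta map}\label{inj}

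\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{petri} with $n=1$ and $c=4$. Then $m=r+3$ if $\tau=0$, and $m=r^2+3$ otherwise. Under either hypothesis we have $g\ge m^2+4$. So $\Sigma^1(V_P)$ has codimension at least $5$ for general $P$. A Petri general curve of this genus is not hyperelliptic, and Theorem \ref{criterion} applies.
\end{proof}

It remains to pass from $V_P$ to $P$. For orthogonal and symplectic bundles this was studied in detail by Serman \cite{Ser}. For very general bundles the following standard argument suffices. Recall that a stable $G$-bundle $P$ is associated to a homomorphism $\rho_P$ from $\pi_1(C)$ to a maximal compact subgroup $G_c$ \cite{Ram}. Recall also that the holomorphic sections of a unitary flat bundle are flat \cite{NS}.

\begin{lemma}\label{holonomy}
Suppose $g\ge3$.
\begin{enumerate}
\item[\textup{(1)}] For $P$ outside a countable union of proper closed subsets of $M_G^\tau$, the bundle $P$ is stable and $\rho_P$ has dense image in $G_c$.
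\item[\textup{(2)}] Let $V$ be a faithful representation, and let $P,P'\in M_G^\tau$ be as in \textup{(1)}. If $V_P\cong V_{P'}$, then $P$ and $P'$ lie in the same $\Gamma$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Peter--Weyl theorem, a proper closed subgroup of $G_c$ fixes a nonzero vector in some nontrivial irreducible representation $W$. So for stable $P$, the image of $\rho_P$ is dense if and only if $H^0(C,W_P)=0$ for all such $W$. These are countably many open conditions on the irreducible variety of stable bundles of type $\tau$. It therefore suffices to find one homomorphism of type $\tau$ with dense image; the associated bundle is then stable \cite{Ram}.

Let $a_i,b_i$ be standard generators of $\pi_1(C)$. Send $a_1$ and $a_2$ to two elements which generate a dense subgroup of $G_c$. Every element of the universal cover of $G_c$ is a commutator \cite{Go}. We may therefore send $a_3$ and $b_3$ to commuting elements whose lifts have as commutator any prescribed element of $\pi_1(G)$. Send the remaining generators to the identity. Every topological type arises in this way.

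(2) An isomorphism $V_P\cong V_{P'}$ is flat, so it is given by an element $\gamma\in\mathrm{GL}(V)$ which conjugates $\rho_P$ into $\rho_{P'}$. By density, $\gamma$ normalises $G_c$, and hence also $G$. Conjugation by $\gamma$ is an automorphism of $G$ which preserves the class of $V$ and takes $P$ to $P'$. In particular, it fixes $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geninj}]
A trivial summand of $V$ contributes the fixed divisor $\Theta$. So we may assume that $V=V_1\oplus\cdots\oplus V_s$, with each $V_i$ irreducible and $2\le\dim V_i\le r$. Let $\Omega\subseteq M_G^\tau$ be a dense open set of stable bundles on which the conclusion of Theorem \ref{main} holds for every $V_i$. Then $\cD_V$ is defined on $\Omega$, and it is clearly $\Gamma$-invariant.

For $P\in\Omega$, the equality $\Theta_{V_P}=\sum_i\Theta_{(V_i)_P}$ is a decomposition into prime divisors. If $P,P'\in\Omega$ have the same image, then these prime divisors agree up to order. By Theorem \ref{main}, so do the bundles $(V_i)_P$ and $(V_i)_{P'}$. Thus $V_P\cong V_{P'}$.

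Shrink $\Omega$ so that it is flat over the closure $I$ of its image. Then every irreducible component of $\Omega\times_I\Omega$ dominates both factors. By Lemma \ref{holonomy}, a very general point of such a component lies on the graph of an element of the finite group $\Gamma$. Hence the whole component lies on one such graph. The fibres of $\cD_V|_\Omega$ are therefore contained in $\Gamma$-orbits. So $M_G^\tau/\Gamma\dashrightarrow I$ is generically injective, and thus birational.
\end{proof}

\begin{remark}
If $\langle h,f\rangle=0$, then $f\otimes h$ is a nilpotent section of $\Kc\otimes\End E$. So $\Sigma^1(E)$ is empty when $E$ is very stable, and \S\ref{sing} is not needed for the standard representation of $\mathrm{SL}_r$. For other representations, $f\otimes h$ need not take values in $\mathrm{ad}(P)$, and very stability of $P$ does not exclude it. This is the difficulty which Theorem \ref{petri} addresses.
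\end{remark}

\begin{remark}
Some condition on the curve is necessary. If $C$ has a hyperelliptic involution $\iota$, then $E$ and $\iota^*E^*$ always have the same theta divisor \cite[\S 6]{B06}. We use Petri generality only in Lemma \ref{test} and in (\ref{orth}). Our method does not decide whether Theorem \ref{main} holds for every nonhyperelliptic curve of large genus.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{B00} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

\bibitem{B06} A. Beauville, \emph{Vector bundles on curves and theta functions}, Adv. Stud. Pure Math. 45 (2006), 145--156; arXiv:math/0502179.

\bibitem{B06b} A. Beauville, \emph{Orthogonal bundles on curves and theta functions}, Ann. Inst. Fourier 56 (2006), 1405--1418.

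\bibitem{BV} S. Brivio and A. Verra, \emph{Pl\"ucker forms and the theta map}, Amer. J. Math. 134 (2012), 1247--1273.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

\bibitem{FM} D. Faenzi and S. Marchesi, \emph{On stability of logarithmic tangent sheaves. Symmetric and generic determinants}, arXiv:2101.06946.

\bibitem{FL} W. Fulton and R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981), 271--283.

\bibitem{Gie} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982), 251--275.

\bibitem{Go} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949), 270--272.

\bibitem{HKV} J. W. Helton, I. Klep and J. Vol\v{c}i\v{c}, \emph{Geometry of free loci and factorization of noncommutative polynomials}, Adv. Math. 331 (2018), 589--626.

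\bibitem{HH} G. H. Hitching and M. Hoff, \emph{Tangent cones to generalised theta divisors and generic injectivity of the theta map}, arXiv:1610.03456.

\bibitem{HHN} G. H. Hitching, M. Hoff and P. E. Newstead, \emph{Nonemptiness and smoothness of twisted Brill--Noether loci}, Ann. Mat. Pura Appl. 200 (2021), 685--709.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Muk} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem{Ram} A. Ramanathan, \emph{Stable principal bundles on a compact Riemann surface}, Math. Ann. 213 (1975), 129--152.

\bibitem{RS} G. V. Ravindra and V. Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006), 563--590.

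\bibitem{Ser} O. Serman, \emph{Moduli spaces of orthogonal and symplectic bundles over an algebraic curve}, Compos. Math. 144 (2008), 721--733.

\bibitem{TiB} M. Teixidor i Bigas, \emph{Injectivity of the Petri map for twisted Brill--Noether loci}, Manuscripta Math. 145 (2014), 389--397.

\end{thebibliography}

\end{document}
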